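# Minimal growth of cocompact Coxeter groups in H⁴ and H⁵: a proof via trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bredon and Kellerhals determined the cocompact Coxeter groups of least growth rate in H⁴ and H⁵. Their proof rests on five classification theorems for Coxeter polytopes other than simplices. We give a short proof that uses none of them. A cycle in the Coxeter diagram forces fast growth, and a compact Coxeter n-polytope whose diagram is a tree has at most n+2 facets. All the arithmetic can be checked by hand.

## 1. Introduction

Let P ⊂ Hⁿ be a compact Coxeter polytope, and let S be the set of reflections in its facets. We identify S with its Coxeter diagram. Two nodes s, t are joined when the order of st is at least 3, and the edge is labelled by that order, possibly ∞. Subsets of S carry the induced diagram.

For any Coxeter diagram D, let f_D(x) = Σ a_k x^k, where a_k counts the elements of length k in the corresponding group. The *growth rate* is τ(D) = limsup a_k^{1/k}.

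Write [m₁,…,m_k] for the path whose consecutive labels are m₁,…,m_k, and put

L = [5,3,3,3],  M = [5,3,3,3,3,∞].

These are the diagrams of a compact simplex in H⁴ [La] and of Makarov's compact prism in H⁵ [Ma].

**Theorem.** *Let S be the diagram of a compact Coxeter polytope in Hⁿ.*

- **(A)** *If n = 4 and S ≠ L, then τ(L) < 4/3 < τ(S).*
- **(B)** *If n = 5 and S ≠ M, then τ(M) < 5/3 < τ(S).*

So L and M are the unique minimisers of the growth rate in their dimensions. This gives Theorems A and B of Bredon and Kellerhals [BK]. Each of the two diagrams determines its Gram matrix, and hence its polytope up to isometry. For M, the one unknown entry is fixed by the vanishing of the determinant.

**Previous work.** The only earlier proof I know is that of [BK]. Bredon [Br] later adapted its method to non-cocompact groups. Besides Lannér's list of simplices and Terragni's monotonicity of growth rates, it uses:

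- Felikson and Tumarkin's classification of compact Coxeter polytopes with no pair of disjoint facets [FT1];
- their computer-assisted classification of those with exactly one such pair [FT2];
- the classifications by Kaplinskaja [Ka] and Esselmann [Es] of those with n+2 facets;
- Tumarkin's classification of those with n+3 facets [Tu];
- growth rates computed by software.

**What is new.** We keep from [BK] and [Te] the idea of comparing S with small diagrams. We replace all five classifications by a dichotomy that holds in every dimension: if P has at least six facets, then either τ(S) > 5/3, or S is a tree and P has at most n+2 facets. The trees are then dealt with by inspecting Lannér's list. The numerical input consists of two polynomial inequalities and thirteen sign checks, all written out in Section 4. No result of [BK] is used.

## 2. Standard facts

A diagram is *spherical* if its group is finite. We use the following consequence of the list of finite Coxeter groups [Hu, Ch. 2].

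**(F1)** A connected spherical diagram has at most one label greater than 3. If it has at least three nodes, all its labels are at most 5. If it has at least five nodes, all its labels are at most 4, and a label 4 can occur only on an edge containing a leaf.

The next three facts are the basic properties of the diagram S of a compact Coxeter polytope P ⊂ Hⁿ; see [Vi].

**(F2)** S is connected and P is simple. A subset of S is spherical exactly when its facets have a common point. In particular, a spherical subset has at most n nodes.

**(F3)** Every minimal non-spherical subset of S is a *Lannér diagram*, that is, [∞] or the diagram of a compact hyperbolic simplex. In particular, no subset with three or more nodes is a connected affine diagram.

**(F4)** Any two disjoint non-spherical subsets of S are joined by an edge. Indeed, the span of the facet normals of each contains a timelike vector, and two timelike vectors are never orthogonal.

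Let C_k be the cycle of length k with one label 4 and all other labels 3. Let [5,3^{1,1}] and [5,3,3^{1,1}] be the forks obtained from [5,3] and [5,3,3] by duplicating the last leaf.

**(F5)** (Lannér [La]; see also [Hu, §6.9].) A Lannér diagram has at most five nodes.

- The trees with three nodes are the paths [p,q] with p, q finite and 1/p + 1/q < 1/2.
- The trees with four nodes are [3,5,3], [5,3,4], [5,3,5] and [5,3^{1,1}].
- The diagrams with five nodes are L, [5,3,3,4], [5,3,3,5], [5,3,3^{1,1}] and C₅.

**(F6)** A simple n-polytope with n+2 facets is combinatorially a product of two simplices [Gr, §6.1, in dual form]. So if |S| = n+2, then by (F2) and (F3) we have S = A ⊔ B with A and B Lannér diagrams, and every subset containing neither A nor B is spherical.

We say that D′ *dominates* D if D is obtained from D′ by deleting nodes, deleting edges and lowering labels.

**(F7)** (Terragni [Te, Theorem A].) If D′ dominates D, then τ(D′) ≥ τ(D).

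## 3. Proof of the theorem

The following estimates are proved in Section 4.

**Lemma 1.**

- (a) *τ(L) < 4/3 and τ(M) < 5/3.*
- (b) *τ > 4/3 for [7,3,3], [5,3,3,4], [5,3,3^{1,1}] and C₅.*
- (c) *τ > 5/3 for [3,3,4,∞], for [3,3,5,3,3], and for each of C₃, C₄, C₅ with a leaf attached at any node by an edge labelled 3.*

**Lemma 2.** *If |S| ≥ 6 and S contains a cycle, then τ(S) > 5/3.*

*Proof.* Take a shortest cycle C, of length k. It has no chords. By (F3) it is not the affine cycle, so it has a label at least 4.

If k ≤ 5, then by connectedness some node outside C is joined to C. So S dominates C_k with a leaf attached.

If k ≥ 6, we claim that C has a label at least 5. Otherwise, five consecutive nodes induce a path [p,4,q,r] with p, q, r ∈ {3,4}. This path contains one of the affine diagrams [4,4], [4,3,4], [3,4,3,3], contrary to (F3). So S dominates [3,3,5,3,3].

In both cases Lemma 1(c) and (F7) apply. ∎

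The next proof is the usual argument for pairwise touching subtrees of a tree, familiar from the theory of brambles [ST].

**Lemma 3.** *If S is a tree, then |S| ≤ n+2.*

*Proof.* Choose a root, and let S_v consist of the node v and its descendants. Since S is not spherical, we can choose v farthest from the root such that S_v is not spherical. Delete v, and also its parent if it has one.

The remaining components inside S_v are spherical by the choice of v. The other components are not joined to S_v, so they are spherical by (F4). Thus deleting at most two nodes leaves a spherical set, which has at most n nodes by (F2). ∎

*Proof of the theorem.* Let n ∈ {4,5} and suppose that τ(S) ≤ n/3. By Lemma 1(a), it suffices to show that S = L if n = 4, and S = M if n = 5.

If P is a simplex, then n = 4 by (F5). Every five-node Lannér diagram other than L dominates a diagram of Lemma 1(b), so S = L.

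Otherwise |S| ≥ n+2 ≥ 6. By Lemmas 2 and 3, S is a tree with exactly n+2 nodes. Write S = A ⊔ B as in (F6), with |A| ≥ |B| ≥ 2. The subtrees A and B are joined by exactly one edge ab, where a ∈ A and b ∈ B.

**Case n = 4.** We show that S dominates [7,3,3], which contradicts Lemma 1(b). Choose neighbours a′ ∈ A of a and b′ ∈ B of b.

If |B| = 2, the edge b′b has label ∞, so the path b′, b, a, a′ dominates [7,3,3].

If |A| = |B| = 3, this path is spherical by (F6). By (F1) and symmetry we may assume that b′b has label 3. By (F5) the other edge of B has label at least 7. That edge does not contain b, since its two nodes together with a would then contradict (F6) and (F1). So it is an edge b″b′, and the path b″, b′, b, a dominates [7,3,3].

**Case n = 5.** Here |A| is 4 or 5. Fix a leaf v ≠ b of B. For every leaf u ≠ a of A, the diagram S − {u,v} is connected, has five nodes, and is spherical by (F6). By (F1), it follows that A − u has no label 5.

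In the list (F5), this leaves only A = [5,3,4], [5,3,3,4] or [5,3,3,3], with a the last node. In the first two cases take u to be the first node. Then S − {u,v} has a label 4 on an edge containing no leaf, contrary to (F1).

Hence A = L, B = [∞] and S = [5,3,3,3,m,∞] for some m ≥ 3. If m ≥ 4, then S dominates [3,3,4,∞], contrary to Lemma 1(c). So S = M. ∎

**Remark.** Lemmas 2 and 3 show that every compact Coxeter n-polytope with n ≥ 3 and at least n+3 facets has τ > 5/3. For n ≥ 6 there are none with fewer facets [La, Ka, Es]. With that extra input, M is the unique minimiser over all dimensions n ≥ 5 together.

## 4. Proof of Lemma 1

### 4.1. Steinberg's formula

Put Z(D) = 1/f_D(x) and [d] = 1 + x + … + x^{d−1}. In this section, a bracket with a single entry always denotes this polynomial.

For a spherical diagram T, Solomon's formula [So] gives f_T = ∏[d_i], where the d_i are the degrees of T. Define

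w(T) = 1/f_T(1/x) = ∏ x^{d_i−1}/[d_i].

Steinberg's formula [St] states that

Z(D) = Σ (−1)^{|T|} w(T), summed over the spherical subsets T ⊆ D.

Thus Z(D) is a rational function with no pole on [0,∞), and it equals 1 at x = 0. Since f_D has nonnegative coefficients, Pringsheim's theorem shows that for non-spherical D the number 1/τ(D) is the least positive zero of Z(D). Consequently:

- if Z(D) < 0 at some x₀ > 0, then τ(D) > 1/x₀;
- if Z(D) > 0 on (0,x₀], then τ(D) < 1/x₀.

The weight w is multiplicative over components. Grouping Steinberg's sum by the component containing a given node s therefore gives the *expansion at s*:

**(1)** Z(D) = Z(D − s) + Σ (−1)^{|T|} w(T) Z(T^⊥).

Here T runs over the connected spherical subsets containing s. The set T^⊥ consists of the nodes neither in T nor joined to T, and Z(∅) = 1.

We abbreviate z_k = Z(A_k) and w_k = w(A_k), with z₀ = 1. We write H₂ for I₂(5). The table lists the values we need, rounded to six decimals.

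| T | degrees | Z at 3/5 | w at 3/5 | Z at 3/4 | w at 3/4 |
|---|---|---|---|---|---|
| A₁ | 2 | .625000 | .375000 | .571429 | .428571 |
| A₂ | 2,3 | .318878 | .068878 | .247104 | .104247 |
| A₃ | 2,3,4 | .146543 | .006837 | .090370 | .016084 |
| A₄ | 2,3,4,5 | .063560 | .000384 | | .001668 |
| B₂ | 2,4 | .287224 | .037224 | .208980 | .066122 |
| B₃ | 2,4,6 | .120512 | .001214 | .063557 | .004772 |
| B₄ | 2,4,6,8 | .049028 | .000014 | .017657 | .000177 |
| D₄ | 2,4,4,6 | | .000121 | .023244 | |
| F₄ | 2,6,8,12 | .042767 | .000000 | | .000013 |
| H₂ | 2,5 | | .021079 | | .044449 |
| H₃ | 2,6,10 | | .000050 | | .000615 |
| H₄ | 2,12,20,30 | | .000000 | | .000000 |
| I₂(7) | 2,7 | | | | .022007 |

Every five-decimal value below is accurate to within 2·10⁻⁵, so rounding affects no sign.

### 4.2. Part (a)

**The diagram L.** Expanding at the first node gives

Z(L) = z₄ − w₁z₃ + w(H₂)z₂ − w(H₃)z₁ + w(H₄).

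Drop the last term, which is positive, and multiply by [2]/z₄. The result is

[2] − x[5] + x⁵[4] − x¹⁵[3][4][5]/([6][10]) ≥ 1 − x²(1−x⁴)[3] − x¹⁵[4].

For 0 < x ≤ 3/4 we have x²(1−x⁴) ≤ 2/(3√3) < 0.4, [3] ≤ 37/16 and x¹⁵[4] < 0.05. So the right side exceeds 1 − 0.925 − 0.05 > 0, and τ(L) < 4/3.

**The diagram M.** Let 0 < x ≤ 3/5. For 2 ≤ j ≤ 6, let y_j be Z of the last j nodes of M. Expanding at the last node gives

y_j = z_{j−1} − w₁z_{j−2} = z_{j−1}q_j/[2], where q_j = 1 − x² − x³ − … − x^j.

Note that 1 > q_j > 1 − x²/(1−x) > 0. Expanding M at the first node gives

Z(M) = y₆ − w₁y₅ + w(H₂)y₄ − w(H₃)y₃ + w(H₄)y₂.

Drop the last term, which is positive, and multiply by [2]²/z₅. The result is

g(x) − x¹⁵[4][5]q₃/[10] ≥ g(x) − 3x¹⁵,

where g = [2]q₆ − x[6]q₅ + x⁵[6]q₄. Explicitly,

g = 1 − 2x² − 2x³ − x⁴ + x⁵ + 2x⁶ + 3x⁷ + 3x⁸ + x⁹ − 2x¹¹ − 3x¹² − 2x¹³ − x¹⁴.

On our interval,

g′ ≤ −4x − 6x² + x⁴(5 + 12x + 21x² + 24x³ + 9x⁴) ≤ −4x − 6x² + 27x⁴ ≤ −4x + 4x² < 0.

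Hence g(x) ≥ g(3/5) > 0.016, while 3x¹⁵ < 0.002. So τ(M) < 5/3.

### 4.3. Part (b)

Take x = 3/4. Expanding at the first node gives

- Z([7,3,3]) = z₃ − w₁z₂ + w(I₂(7))z₁ ≈ −0.00296;
- Z([5,3,3,4]) = Z(B₄) − w₁Z(B₃) + w(H₂)Z(B₂) − w(H₃)z₁ + w(H₄) ≈ −0.00064;
- Z([5,3,3^{1,1}]) = Z(D₄) − w₁z₃ + w(H₂)z₁² − w(H₃) + 2w(H₄) ≈ −0.00159.

For the cycle, Steinberg's formula gives

**(2)** Z(C₅) = 1 − 5w₁ + 5w₁² + (1−w₁)(4w₂ + w(B₂)) − 3w₃ − 2w(B₃) + 2w₄ + 2w(B₄) + w(F₄),

which is ≈ −0.00252. All four values are negative, as required.

### 4.4. Part (c)

Take x = 3/5. Expanding at the last node gives

Z([3,3,4,∞]) = Z(B₄) − w₁z₃ ≈ −0.00593.

Expanding at the third node gives

Z([3,3,5,3,3]) = z₂(z₃ − w₁z₁ + w₂ − w₃) + w(H₂)z₁² − 2(w(H₃) − w(H₄))z₁.

The three terms are −0.008224, 0.008234 and −0.000062, each to within 2·10⁻⁶. So their sum is negative.

It remains to treat the diagram D obtained by attaching a leaf p to a node a of C_k, for k = 3, 4, 5. Steinberg's formula gives

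- Z(C₃) = 1 − 3w₁ + 2w₂ + w(B₂) ≈ 0.04998;
- Z(C₄) = 1 − 4w₁ + 2w₁² + 3w₂ + w(B₂) − 2w₃ − 2w(B₃) ≈ 0.00900;
- Z(C₅) ≈ 0.00144, by (2).

Let b and c be the neighbours of a on the cycle, and expand D at p. The term Z(D − p) and the terms with |T| ≤ 3 in (1) add up to

E = Z(C_k) − w₁Z(C_k − a) + w₂Z(C_k − {a,b,c}) − ε·(w({p,a,b}) + w({p,a,c})),

where ε = 1 for k = 3, 4 and ε = z₁ for k = 5.

All the remaining terms have T^⊥ = ∅. At most three have |T| = 4. These have type A₄, B₄, D₄ or F₄, so each contributes less than 0.0004. The terms with |T| = 5 are negative, and there are no larger spherical sets. Hence Z(D) < E + 0.0012.

Up to symmetry there are seven cases. In the table, d is the distance from a to the nearer end of the edge labelled 4.

| k | d | C_k − a | C_k − {a,b,c} | {p,a,b}, {p,a,c} | E |
|---|---|---|---|---|---|
| 3 | 0 | A₂ | ∅ | A₃, B₃ | −0.00877 |
| 3 | 1 | B₂ | ∅ | A₃, A₃ | −0.00253 |
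| 4 | 0 | A₃ | A₁ | A₃, B₃ | −0.01095 |
| 4 | 1 | B₃ | A₁ | A₃, A₃ | −0.00681 |
| 5 | 0 | A₄ | A₂ | A₃, B₃ | −0.00546 |
| 5 | 1 | B₄ | A₂ | A₃, A₃ | −0.00353 |
| 5 | 2 | F₄ | B₂ | A₃, A₃ | −0.00336 |

In every case E < −0.002, so Z(D) < 0. This completes the proof of Lemma 1, and hence of the theorem. ∎
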